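\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\e{{\rm e}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\HH{{\mathcal H}}
\def\E{{\mathcal E}}
\def\B{{\mathcal B}}
\def\OO{{\mathcal O}}
\def\SP{{\mathcal S}}
\def\AT{{\mathfrak A}}
\def\II{{\mathfrak I}}
\def\be{\boldsymbol{e}}
\def\bx{\boldsymbol{x}}
\def\pt{\partial_t}
\def\ddt{\frac{\d}{\d t}}
\def\re{\operatorname{Re}}

\title[Boussinesq system with Newtonian cooling]
{Infinite-dimensional attractors for the Boussinesq system with Newtonian cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
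We study the planar Navier-Stokes equations, coupled through buoyancy with
$$\pt\theta+u\cdot\nabla\theta+\gamma\theta=g,\qquad\gamma>0,$$
under time-independent forcing. The temperature acts as an exponentially fading memory,
and the system has a compact global attractor. We show that this attractor need not be
finite-dimensional. For every $p<\infty$, an arbitrarily small heat source $g\in L^p$ can
turn a globally stable Taylor-Green flow into an attractor of infinite topological
dimension. Apart from exceptional values of the damping rates, the dimension is infinite
for generic forces in $L^2\times L^p$, $p>2$. It is finite when the cooling rate exceeds the
velocity gradient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model system}

Let $\T=\R/2\pi\mathbb Z$, and let $\be=(0,1)$ be the vertical direction. For
$\bx=(x,y)\in\T^2$ and $t>0$, we consider the Boussinesq system
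\begin{equation}
\label{ORI}
\begin{cases}
\pt u+u\cdot\nabla u-\nu\Delta u+\alpha u+\nabla\pi=\theta\be+f,\qquad\operatorname{div}u=0,\\
\pt\theta+u\cdot\nabla\theta+\gamma\theta=g.
\end{cases}
\end{equation}
The velocity $u$ has zero mean, the mean of $\theta\be$ being balanced by a hydrostatic
pressure. The temperature $\theta$ does not diffuse. It relaxes at rate $\gamma$ toward the
profile $g/\gamma$. This law (Newtonian cooling), together with the friction $\alpha u$, is
a customary description of damping in the atmosphere \cite{GIL,HS}.

If a solution is bounded for all negative times, and $Y$ is the particle path
with $Y(t)=\bx$, then
$$\theta(\bx,t)=\int_0^\infty\e^{-\gamma s}g(Y(t-s))\,\d s.$$
Thus \eqref{ORI} is a Navier-Stokes system with an exponentially fading memory, which is
recorded along the motion.

\subsection{Basic assumptions}

Throughout,
$$\nu>0,\qquad\alpha\geq0,\qquad\gamma>0,\qquad 2<p<\infty.$$
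The forces do not depend on time. The body force $f$ is square integrable, solenoidal and
of zero mean, and $g\in L^p(\T^2)$.

\subsection{Asymptotic behavior}

Global regularity without thermal diffusion is due to Chae \cite{CHA} and to Hou and Li
\cite{HL}; uniqueness for rough temperatures was proved in \cite{DP,LLT}. Attractors have
been studied in two neighboring cases. With thermal diffusion, the attractor has finite
fractal dimension, by the work of Foias, Manley and Temam \cite{FMT}. With neither diffusion
nor cooling, Biswas, Foias and Larios \cite{BFL} constructed a noncompact attractor in a weak
sense. That object is infinite-dimensional for an elementary reason: every function of $y$
is the temperature of a fluid at rest.

Cooling removes this degeneracy and restores compactness. We address the question of
whether it also restores finite dimensionality. Other systems in which a parabolic equation
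is coupled with a damped, nonsmoothing variable do have finite-dimensional attractors.
Examples are partly dissipative reaction-diffusion systems \cite{MAR} and heat conductors
with memory \cite{DIP}. For \eqref{ORI}, we are not aware of an earlier result in either
direction.

The answer turns out to be negative, and generically so. The cause is not an instability of
the essential spectrum, such as stagnation points produce in ideal fluids \cite{FV}: at a
smooth equilibrium of \eqref{ORI}, the essential spectrum lies in $\{\re z\leq-\gamma\}$.
Instead, we exploit the competition between stretching and relaxation, known for passive
scalars from \cite{NLH}, to build a feedback with a long delay.

To describe it, take a saddle of the velocity field with rate $\lambda$, and place a thermal
layer of width $\e^{-\lambda T}$ along its stable manifold. A velocity perturbation displaces
the layer. The resulting temperature signal is at first too fine to move the fluid. After
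time $T$ it has been stretched to unit length, and has lost a factor $\e^{-\gamma T}$. If
$\lambda>p\gamma$, a layer of small $L^p$ norm can be hot enough to make up for this loss.
As in differential equations with large delay \cite{LWY}, the number of unstable eigenvalues
then diverges with $T$.

Unstable eigenvalues bound the dimension from below, by the classical idea of Babin and
Vishik \cite{BV}. We need a topological version of this bound, which survives perturbations
of the forces that destroy the linearization. The Baire theorem then yields a single
attractor obeying all the bounds at once.

\subsection{Plan of the paper}

Sections~2 and~3 set up the spaces and the semigroup, and Section~4 states the results.
Section~5 reduces the linearized problem to an equation for the velocity. Section~6 contains
the topological bound. Thin layers are analyzed in Section~7, and used in Section~8 to
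produce unstable equilibria. Section~9 completes the proofs.

\section{Functional Setting and Notation}

The symbols $C$ and $\II(\cdot)$ denote a constant and an increasing positive function,
which may change from line to line. We write $\|\cdot\|$ for the $L^2$ norm. Let $H$ be the
space of solenoidal fields in $L^2(\T^2)^2$ with zero mean, $P$ the orthogonal projection onto
$H$, and
$$A=-\Delta,\qquad B(u,v)=P(u\cdot\nabla v),\qquad V^r={\rm dom}(A^{r/2}),\qquad
\|u\|_r=\|A^{r/2}u\|.$$
Recall that $B(u,u)$ is orthogonal to both $u$ and $Au$. The phase spaces are
$$\HH=V^1\times L^p,\qquad\E=H\times L^2.$$
Spaces are complexified in spectral arguments.

We fix two exponents
$$\tfrac1p<s<\tfrac12,\qquad\sigma=1-s.$$
Since $\sigma>\frac12$, for $v\in V^\sigma$ the map $y\mapsto v(\cdot,y)\in L^2(\T)^2$ is
bounded and H\"older continuous, with constants $C\|v\|_\sigma$. We call this the
{\it trace estimate}. Since $H^{1+s}$ embeds in the H\"older space $C^s$, every distribution
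$\mu$ satisfies
\begin{equation}
\label{DUAL}
\|A^{-1}P(\mu\be)\|_\sigma\leq C\sup\big\{|\mu(\phi)|:\phi\text{ smooth},\
\|\phi\|_{C^s}\leq1\big\}.
\end{equation}
Mollifying $\phi$ at scale $\min\{1,r\}$, we also have the implication
\begin{equation}
\label{INT}
|\mu(\phi)|\leq\min\{\|\phi\|_{L^\infty},r\|\nabla\phi\|_{L^\infty}\}\ \ \forall\phi
\quad\Longrightarrow\quad|\mu(\phi)|\leq C\min\{1,r\}^s\|\phi\|_{C^s}.
\end{equation}

By $\dim K$ we mean the topological dimension of a compact metric space $K$. It does not
exceed the Hausdorff or the fractal dimension in any compatible metric. We will use the
following fact \cite[Theorem VI.1]{HW}.

\begin{lemma}
\label{HUR}
If $\dim K<n$, every continuous map $K\to\R^n$ is a uniform limit of continuous maps
omitting the origin.
\end{lemma}

\section{The Semigroup}

We recall from \cite{DL} that, for $u\in L^2(0,T;V^1)$, the second equation of \eqref{ORI}
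has a unique solution in $C([0,T],L^p)$ with a given datum. This solution obeys the usual
$L^q$ estimates, $q\leq p$. It depends continuously on the datum in $L^p$ and on the field $u$,
the latter with respect to convergence in $L^2(0,T;H)$.

\begin{proposition}
System \eqref{ORI} generates a semigroup of continuous maps $S(t)$ on $\HH$. It has a
compact global attractor $\AT=\AT(f,g)$, which is the union of the bounded complete
trajectories.
\end{proposition}

\begin{proof}
We have the a priori estimates
\begin{align}
\label{EST1}
\|\theta(t)\|_{L^p}&\leq\e^{-\gamma t}\|\theta(0)\|_{L^p}+\gamma^{-1}\|g\|_{L^p},\\
\label{EST2}
\ddt\|u\|_1^2+\nu\|u\|_2^2&\leq2\nu^{-1}\big(\|f\|^2+\|\theta\|^2\big).
\end{align}
A Galerkin approximation of the velocity yields global solutions with
$u\in L^2_{\rm loc}(V^2)$ and $\pt u\in L^2_{\rm loc}(H)$, and there is a bounded absorbing
set. As $B(u,u)$ is bounded in $V^{-1/4}$, the Duhamel formula gives, for data of norm at
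most $R$,
\begin{equation}
\label{REG}
\|u(t)\|_{3/2}\leq\II(R)\big(1+t^{-1/4}\big).
\end{equation}

For uniqueness we use the Yudovich argument, as in \cite{LLT}. Let $(v,\vt)$ be the
difference of two solutions $(u^1,\theta^1)$ and $(u^2,\theta^2)$, and let $-\Delta\xi$ be the
zero-mean part of $\vt$. Multiplying the equations by $v$ and $\xi$,
\begin{align}
\label{DIF1}
\frac12\ddt\|v\|^2+\nu\|v\|_1^2&\leq\int|\nabla u^1||v|^2+\|\nabla\xi\|\|v\|_1,\\
\label{DIF2}
\frac12\ddt\|\nabla\xi\|^2+\gamma\|\nabla\xi\|^2&\leq\int|\nabla u^1||\nabla\xi|^2
+\|\theta^2\|_{L^p}\|v\|_{L^{2p/(p-2)}}\|\nabla\xi\|.
\end{align}
The integral in \eqref{DIF1} is at most $C\|v\|\|v\|_1$. Moreover, $\nabla\xi$ is bounded
because $p>2$, and $\|\nabla u^1\|_{L^q}\leq Cq\|u^1\|_2$ for $q\geq2$. Hence the bounded
function $E=\|v\|^2+\|\nabla\xi\|^2$ satisfies
$$E'\leq Cq\big(1+\|u^1\|_2\big)E^{1-1/q},$$
with $C$ independent of $q$. On any interval where $C\int(1+\|u^1\|_2)\leq\frac14$, an
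initial bound $E\leq4^{-q}$ therefore implies $E\leq2^{-q}$. This gives uniqueness, and
continuous dependence of $u$ in $C([0,T],H)$. Continuity in $\HH$ follows from \eqref{REG}
and the stability of the transport equation.

Finally, consider solutions with bounded data at times $t_j\to\infty$. The velocities are
precompact in $V^1$ by \eqref{REG}. For fixed $T$, their restrictions to $[t_j-T,t_j]$,
translated in time, are precompact in $L^2(0,T;H)$. So the temperatures generated by $g$ on
these intervals, starting from zero, are precompact in $L^p$. The remaining part of the
temperature is $O(\e^{-\gamma T})$. Thus $S(t)$ is asymptotically compact, and the attractor
exists \cite{TEM}.
\end{proof}

\begin{remark}
We will also consider \eqref{ORI} with a diffusion term $-\kappa\Delta\theta$, $\kappa>0$,
added to the left-hand side of the second equation. This system is parabolic. As for the
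B\'enard problem \cite{FMT,TEM}, it generates a continuous semigroup $S^\kappa(t)$ on $\E$,
with a finite-dimensional global attractor $\AT^\kappa(f,g)$. We put $S^0=S$ and $\AT^0=\AT$.
\end{remark}

\section{Main Results}
\label{SM}

The first theorem holds for all values of the parameters, including $\alpha=0$.

\begin{theorem}
\label{MAIN}
For every $\nu,\alpha,\gamma,p$ there is an eigenfunction $f$ of $A$ with the following
properties.
\begin{itemize}
\item[(i)] The attractor $\AT(f,0)$ is a single point.
\item[(ii)] There are sources $g$ of arbitrarily small $L^p$ norm such that
\begin{equation}
\label{INF}
\dim\AT(f,g)=\infty\qquad\text{and}\qquad\lim_{\kappa\to0^+}\dim\AT^\kappa(f,g)=\infty.
\end{equation}
\end{itemize}
\end{theorem}

When $f$ ranges over $H$, the same behavior is typical, whatever the size of the forces.

\begin{theorem}
\label{GEN}
Fix $\nu$ and $p$. On each line $\alpha-\gamma={\rm const}$, all but countably many pairs
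$(\alpha,\gamma)$ have the following property: \eqref{INF} holds for every $(f,g)$ in a dense
$G_\delta$ subset of $H\times L^p$.
\end{theorem}

\begin{remark}
Under \eqref{INF}, the attractor is not homeomorphic to a subset of any $\R^N$. Its Hausdorff
and fractal dimensions are infinite in $\HH$ and in every weaker norm. In particular, there is
no exponential attractor and no inertial manifold.
\end{remark}

Roughness of $g$ alone does not produce this effect. Set
$$\Lambda=\sup\big\{\|\nabla u\|_{L^\infty}:(u,\theta)\in\AT\big\}.$$

\begin{theorem}
\label{FIN}
If $\Lambda<\gamma$, then $\AT$ has finite fractal dimension in $H\times H^{-1}$, and so
$\dim\AT<\infty$. If $f\in L^p$, then
$$\Lambda\leq R\,\II(R),\qquad R=\|f\|_{L^p}+\gamma^{-1}\|g\|_{L^p},$$
where $\II$ depends only on $\nu$ and $p$.
\end{theorem}

Hence the forces of Theorem~\ref{MAIN} give a finite-dimensional attractor once the cooling
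rate is sufficiently increased.

\begin{remark}
The proof of Theorem~\ref{MAIN} also shows that the dimension is unbounded as $g$ ranges over
the smooth functions in an arbitrarily small ball of $L^p$ about the origin. The case
$p=\infty$ is not covered: we do not know whether a single bounded source can give an
infinite-dimensional attractor.
\end{remark}

\section{The Linearized Problem}

A {\it smooth pair} is an element $Z_\star=(U,\Theta)$ of $\HH$ of class $C^\infty$. It is an
equilibrium of \eqref{ORI} for
\begin{equation}
\label{FORCES}
f=(\nu A+\alpha)U+B(U,U)-P(\Theta\be),\qquad g=\gamma\Theta+U\cdot\nabla\Theta,
\end{equation}
which we call the {\it forces of the pair}. With $\B v=B(U,v)+B(v,U)$, the linearized system
is
\begin{equation}
\label{LIN}
\begin{cases}
\pt v+(\nu A+\alpha+\B)v=P(\vt\be),\\
\pt\vt+U\cdot\nabla\vt+\gamma\vt=-v\cdot\nabla\Theta.
\end{cases}
\end{equation}
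It generates a strongly continuous semigroup $\e^{tL}$ on $\E$. Denoting by $X_t$ the flow of
$U$, we write
\begin{equation}
\label{SPLIT}
\e^{tL}(v_0,\vt_0)=\big(0,\e^{-\gamma t}\vt_0\circ X_{-t}\big)+K(t)(v_0,\vt_0).
\end{equation}

\begin{lemma}
\label{SPEC}
The operator $K(t)$ is compact for $t>0$. For every $\beta>-\gamma$, the spectrum of $L$ in
$\{\re z\geq\beta\}$ consists of finitely many eigenvalues of finite multiplicity. On the
complementary spectral subspace, the growth bound of $\e^{tL}$ is less than $\beta$.
\end{lemma}

\begin{proof}
By the energy estimate and the Aubin-Lions lemma, the map from the data to
$v\in L^2(0,t;H)$ is compact. The second component of $K(t)$ is a bounded linear function of
this $v$. For the first component we use a time weight to regularize the parabolic variable
alone, as is done for equations with memory in \cite[Section 5]{CDGP}. Namely, multiplication
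of the first equation by $tAv$ bounds $v(t)$ in $V^1$. Thus $K(t)$ is compact, and the
essential growth bound is at most $-\gamma$. The rest is \cite[Theorem V.3.1]{EN}.
\end{proof}

We call the pair {\it hyperbolic} if $L$ has no eigenvalue on the imaginary axis. Its
{\it index} is the total multiplicity of the eigenvalues with $\re z>0$.

For $\re z>-\gamma$, the inverse of $z+\gamma+U\cdot\nabla$ is
$$G_zq=\int_0^\infty\e^{-(z+\gamma)t}\,q\circ X_{-t}\,\d t.$$
Its norm is at most $(\re z+\gamma)^{-1}$ on every Lebesgue space. On $V^\sigma$ we define
\begin{align*}
F_\Theta(z)v&=A^{-1}P\big(G_z(v\cdot\nabla\Theta)\be\big),\\
D_\Theta(z)&=I+\nu^{-1}\big[(z+\alpha)A^{-1}+A^{-1}\B+F_\Theta(z)\big].
\end{align*}
The operator $D_\Theta(z)-I$ is holomorphic in $z$. It maps $V^\sigma$ boundedly into
$V^{1+\sigma}$, and is therefore compact.

\begin{lemma}
\label{CHAR}
A number $z$ with $\re z>-\gamma$ is an eigenvalue of $L$ if and only if $D_\Theta(z)$ is not
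invertible. The corresponding generalized eigenvectors belong to $V^2\times L^\infty$.
\end{lemma}

\begin{proof}
The equation $L(v,\vt)=z(v,\vt)$ is equivalent to $\vt=-G_z(v\cdot\nabla\Theta)$ and
$D_\Theta(z)v=0$. The first claim follows from the Fredholm alternative. The second follows by
induction along a Jordan chain, since $V^2\subset L^\infty$ and $G_z$ preserves $L^\infty$.
\end{proof}

\section{A Robust Lower Bound on the Dimension}

Let $\OO_n$ be the set of those $(f_\star,g_\star)\in H\times L^p$ such that
$\dim\AT^\kappa(f,g)\geq n$ for all sufficiently small $\kappa\geq0$ and all $(f,g)$ in a
neighborhood of $(f_\star,g_\star)$, the neighborhood and the range of $\kappa$ being
independent of each other. This set is open, and \eqref{INF} holds on $\bigcap_n\OO_n$.

\begin{proposition}
\label{ROB}
The forces of a hyperbolic smooth pair of index at least $n$ belong to $\OO_n$.
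\end{proposition}

In place of differentiability of the semigroup, we use the next lemma.

\begin{lemma}
\label{APP}
Let $Z_\star$ be a smooth pair with forces $(f_\star,g_\star)$, and let $\tau>0$. There is
$\rho>0$ such that
$$\big\|S^\kappa(\tau)(Z_\star+W)-Z_\star-\e^{\tau L}W\big\|_\E\leq3\e^{-\gamma\tau}\rho$$
whenever $\kappa+\|f-f_\star\|+\|g-g_\star\|_{L^p}\leq\rho^2$, and $W$ is an element of the
phase space with $\|W\|_\E\leq\rho$.
\end{lemma}

\begin{proof}
Suppose the estimate fails along a sequence $\rho_j\to0$. Write the corresponding solutions as
$Z_\star+\rho_j(v_j,\vt_j)$, so that
\begin{align*}
&\pt v_j+(\nu A+\alpha+\B)v_j+\rho_jB(v_j,v_j)=P(\vt_j\be)+f_j,\\
&\pt\vt_j+(U+\rho_jv_j)\cdot\nabla\vt_j+\gamma\vt_j-\kappa_j\Delta\vt_j
=-v_j\cdot\nabla\Theta+g_j,
\end{align*}
with $\kappa_j+\|f_j\|+\|g_j\|\to0$. The data $W_j$ lie in the unit ball of $\E$, and we may
assume $W_j\rightharpoonup W$.

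The energy estimate bounds $\vt_j$ in $L^\infty(0,\tau;L^2)$, and $v_j$ in
$L^2(0,\tau;V^1)\cap H^1(0,\tau;V^{-1})$. Multiplication by $tAv_j$ bounds $v_j(\tau)$ in
$V^1$. Any weak limit solves \eqref{LIN} with datum $W$. Calling $v$ its velocity, we obtain
$v_j\to v$ in $L^2(0,\tau;H)$ and $v_j(\tau)\to v(\tau)$ in $H$.

Let $\psi_j$ solve the equation for $\vt_j$ with zero datum. Then
$\|\vt_j(\tau)-\psi_j(\tau)\|\leq\e^{-\gamma\tau}$. Given a smooth $q$, let $\psi$ be the
smooth solution of $\pt\psi+U\cdot\nabla\psi+\gamma\psi=q$ with zero datum. The $L^2$ estimate
gives
$$\|\psi_j(\tau)-\psi(\tau)\|\leq\int_0^\tau\big\|v_j\cdot\nabla\Theta+q-g_j
+\rho_jv_j\cdot\nabla\psi-\kappa_j\Delta\psi\big\|\,\d t.$$
We let $j\to\infty$, and then $q\to-v\cdot\nabla\Theta$ in $L^1(0,\tau;L^2)$. This shows that
$(v_j(\tau),\psi_j(\tau))\to K(\tau)W$. By compactness, $K(\tau)W_j\to K(\tau)W$ as well. In
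view of \eqref{SPLIT},
$$\limsup_{j\to\infty}\big\|(v_j(\tau),\vt_j(\tau))-\e^{\tau L}W_j\big\|_\E
\leq2\e^{-\gamma\tau},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ROB}]
The argument is in the spirit of covering relations \cite{ZG}. Let $Q_+$ be the unstable
spectral projection, $\E_+\subset\HH$ its range, and $Q_-=I-Q_+$. Put
$$|W|=\max\big\{\|Q_+W\|_\E,\|Q_-W\|_\E\big\}.$$
By Lemma~\ref{SPEC}, we can fix $\tau$ so large that $\e^{-\tau L}$ on $\E_+$ and
$\e^{\tau L}$ on $Q_-\E$ have norms at most $\frac12$, and
$24\,\e^{-\gamma\tau}\|Q_\pm\|\leq1$. Take $\rho,\kappa,f,g$ as in Lemma~\ref{APP}, and set
$$R=\rho/2,\qquad\Psi(W)=S^\kappa(\tau)(Z_\star+W)-Z_\star.$$
Then
\begin{equation}
\label{BOX}
|\Psi(W)-\e^{\tau L}W|\leq R/4\qquad\text{if }|W|\leq R.
\end{equation}

Let $\varphi:\AT^\kappa\to\E_+$ be continuous, with $|\varphi|\leq R$. We claim that
\begin{equation}
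\label{HIT}
Q_+(Z-Z_\star)=\varphi(Z)\qquad\text{for some }Z\in\AT^\kappa.
\end{equation}
By Lemma~\ref{HUR}, this implies $\dim\AT^\kappa\geq\dim\E_+\geq n$.

Extend $\varphi$ continuously to $\E$, with the same bound. Given $\xi_0,\dots,\xi_N$ in the
closed ball of radius $R$ of $\E_+$, define
$$W_0=\xi_0,\qquad W_{j+1}=\xi_{j+1}+Q_-\Psi(W_j).$$
By \eqref{BOX} and induction, $|W_j|\leq R$. Set $\xi_N'=\varphi(Z_\star+W_N)$ and
$$\xi_j'=\e^{-\tau L}\big(\xi_{j+1}-Q_+[\Psi(W_j)-\e^{\tau L}W_j]\big),\qquad j<N.$$
Again by \eqref{BOX}, $|\xi'_j|\leq R$. So the continuous map $(\xi_j)\mapsto(\xi'_j)$ has a
fixed point, by the Brouwer theorem. At a fixed point, $W_{j+1}=\Psi(W_j)$. Therefore
$Z_N=S^\kappa(N\tau)(Z_\star+\xi_0)$ satisfies $Q_+(Z_N-Z_\star)=\varphi(Z_N)$. The data
$Z_\star+\xi_0$ are bounded in $\HH$, uniformly in $N$. Hence a subsequence of $Z_N$ converges
to a point of $\AT^\kappa$, which proves \eqref{HIT}.
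\end{proof}

\section{Thin Thermal Layers}

\subsection{Two velocity fields}

Given $\lambda>0$, we consider two kinds of smooth field $U$. Each comes with a length
$r_0\leq1$, a cutoff $\chi$, a weight $c$, and a parametrization
$\Gamma:[0,\infty)\to\T^2$ of a branch of the unstable manifold of the origin.

\begin{itemize}
\item[(a)] {\it A linear saddle.} Here $U=\lambda(-x,y)$ on $[-r_0,r_0]^2$, while
$\chi\in C_c^\infty(-r_0,r_0)$ is any real function and $c\equiv1$. We put $\Gamma(r)=(0,r)$
for $r\leq r_0$, and extend it by $\Gamma(r\e^{\lambda t})=X_t\Gamma(r)$.
\smallskip
\item[(b)] {\it The Taylor-Green flow.} Here $U=\lambda(-\sin x\cos y,\cos x\sin y)$, and
$$r_0=1,\quad\chi\equiv1,\quad c(x)=\cos^2(x/2),\quad\Gamma(r)=\big(0,2\arctan(r/2)\big).$$
\end{itemize}

\begin{lemma}
\label{FLOW}
Let $x\in\operatorname{supp}\chi$ with $|x|<\pi$, and let $0<\eta<r_0$. Then
$$|\nabla X_t(x,\e^{-\lambda T}\eta)|\leq\e^{\lambda t},\qquad 0\leq t\leq T,$$
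and, for every $\tau\in\R$,
$$\lim_{T\to\infty}X_{T+\tau}(x,\e^{-\lambda T}\eta)=\Gamma\big(c(x)\eta\e^{\lambda\tau}\big).$$
In case {\rm(b)}, the bound on $\nabla X_t$ holds on all of $\T^2$, for every $t\geq0$.
\end{lemma}

\begin{proof}
In case (a), the trajectory is $(\e^{-\lambda t}x,\e^{\lambda(t-T)}\eta)$ for $0\leq t\leq T$,
and both claims follow. In case (b), the symmetric part of $\nabla U$ has eigenvalues
$\pm\lambda\cos x\cos y$, which gives the bound. Along the trajectory, $q_1=\tan(x/2)$ and
$q_2=\tan(y/2)$ solve
$$q_1'=-\lambda q_1\Big(1-\frac{2q_2^2}{1+q_2^2}\Big),\qquad
q_2'=\lambda q_2\Big(1-\frac{2q_1^2}{1+q_1^2}\Big).$$
On $[0,T+\tau]$ we thus have $q_2\leq C\e^{\lambda(t-T)}$, and consequently
$|q_1|\leq C\e^{-\lambda t}$, with $C$ independent of $T$. For fixed $t$, moreover,
$q_1(t)\to q_1(0)\e^{-\lambda t}$. By dominated convergence,
$$\int_0^{T+\tau}\frac{2\lambda q_1^2}{1+q_1^2}\,\d t\to\log\big(1+q_1(0)^2\big)=-\log c(x).$$
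Hence $q_1(T+\tau)\to0$ and $q_2(T+\tau)\to\frac12c(x)\eta\e^{\lambda\tau}$.
\end{proof}

\subsection{The delayed feedback}

For a real $h\in C_c^\infty(0,r_0)$, we introduce the layer
$$\zeta_T(x,y)=\chi(x)h(\e^{\lambda T}y).$$
Since $|U_2|\leq\lambda|y|$ on its support,
\begin{equation}
\label{SMALL}
\|\zeta_T\|_{L^p}+\|U\cdot\nabla\zeta_T\|_{L^p}\leq C\e^{-\lambda T/p}.
\end{equation}
From now on $a=a(z)=(z+\gamma)/\lambda$. In the strip $0<\re a<s$, we define
\begin{align*}
\ell_a(v)&=\int_{-\pi}^{\pi}v_2(x,0)\chi(x)c(x)^a\,\d x,&
k_h(a)&=\frac1\lambda\int_0^{r_0}h'(\eta)\eta^a\,\d\eta,\\
\mu_a(\phi)&=\int_0^\infty\big[\phi(\Gamma(r))-\phi(0)\big]r^{-1-a}\,\d r,&
w_a&=A^{-1}P(\mu_a\be).
\end{align*}
By the trace estimate and \eqref{DUAL}, $\ell_a$ is a bounded functional on $V^\sigma$ and
$w_a\in V^\sigma$. Both are holomorphic in $a$.

\begin{lemma}
\label{LIMIT}
As $T\to\infty$,
$$\e^{(z+\gamma)T}F_{\zeta_T}(z)\to k_h(a)\,\ell_a(\cdot)\,w_a$$
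in the operator norm of $V^\sigma$, locally uniformly in the strip $0<\re a<s$.
\end{lemma}

\begin{proof}
Let $\|v\|_\sigma\leq1$, let $\phi$ be smooth, and put $\delta=\e^{-\lambda T}$. Then
\begin{equation}
\label{PAIR}
\e^{(z+\gamma)T}\int_{\T^2}G_z(v\cdot\nabla\zeta_T)\,\phi
=\int_\R\e^{-a\lambda\tau}J_T(\tau)\,\d\tau,
\end{equation}
where $J_T(\tau)=0$ for $\tau<-T$, and otherwise
$$J_T(\tau)=\int_{\T^2}(v\cdot\nabla\zeta_T)\,\phi\circ X_{T+\tau}
=-\int_{\T^2}\zeta_T\,v\cdot\nabla(\phi\circ X_{T+\tau}).$$
The trace estimate gives $\|v\cdot\nabla\zeta_T\|_{L^1}\leq C$ and
$\|v\zeta_T\|_{L^1}\leq C\delta$. So $|J_T(\tau)|\leq C\|\phi\|_{L^\infty}$. For $\tau\leq0$,
Lemma~\ref{FLOW} also gives $|J_T(\tau)|\leq C\e^{\lambda\tau}\|\nabla\phi\|_{L^\infty}$.
Assuming from now on that $\|\phi\|_{C^s}\leq1$, we deduce from \eqref{INT} that
\begin{equation}
\label{DOM}
|J_T(\tau)|\leq C\min\{1,\e^{s\lambda\tau}\}.
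\end{equation}

The substitution $y=\delta\eta$ yields
$$J_T(\tau)=\iint v_2(x,\delta\eta)\chi(x)h'(\eta)\,
\phi\big(X_{T+\tau}(x,\delta\eta)\big)\,\d x\,\d\eta+O(\delta).$$
By the trace estimate, Lemma~\ref{FLOW} and the identity $\int h'=0$, this converges to
$$J(\tau)=\iint v_2(x,0)\chi(x)h'(\eta)
\big[\phi\big(\Gamma(c(x)\eta\e^{\lambda\tau})\big)-\phi(0)\big]\,\d x\,\d\eta.$$
For fixed $\tau$ the convergence is uniform in $v$ and $\phi$, because the moduli of continuity
of $\phi$ and of $y\mapsto v(\cdot,y)$ are. By \eqref{DOM}, we may pass to the limit in
\eqref{PAIR}, uniformly in $v,\phi$ and locally uniformly in $z$. Finally, the substitution
$r=c(x)\eta\e^{\lambda\tau}$ gives
$$\int_\R\e^{-a\lambda\tau}J(\tau)\,\d\tau=k_h(a)\ell_a(v)\mu_a(\phi).$$
The claim follows from \eqref{DUAL}.
\end{proof}

\subsection{Creation of eigenvalues}

Let $(U,\Theta)$ be a smooth pair, with $U$ as in (a) or (b). At the points of the strip which
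are not eigenvalues, set
$$m(z)=\ell_a\big(D_\Theta(z)^{-1}w_a\big).$$
This function is holomorphic, and real for real $z$.

\begin{proposition}
\label{ECHO}
Assume that $z_0\in(0,\lambda/p-\gamma)$ is not an eigenvalue, and that $m(z_0)\neq0$. Then
$h$ can be chosen so that, for
$$\Theta_T=\Theta+\e^{(z_0+\gamma)T}\zeta_T,$$
the index of $(U,\Theta_T)$ tends to infinity with $T$. The forces of $(U,\Theta_T)$ converge
in $H\times L^p$ to those of $(U,\Theta)$.
\end{proposition}

\begin{proof}
The last statement follows from \eqref{SMALL}. Put $a_0=a(z_0)$, so that $0<a_0<1/p<s$. Since
$k_h(a_0)\neq0$ for every nonzero $h\geq0$, a real multiple of such a function satisfies
$k_h(a_0)m(z_0)=-\nu$. By Lemma~\ref{LIMIT},
$$M_T(\omega):=D_\Theta(z_0)^{-1}D_{\Theta_T}(z_0+\omega/T)\to I-\e^{-\omega}\Pi$$
in norm, locally uniformly in $\omega\in\mathbb C$. Here
$$\Pi v=\frac{\ell_{a_0}(v)}{m(z_0)}\,D_\Theta(z_0)^{-1}w_{a_0}$$
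is a projection of rank one. So the limit is invertible exactly when
$\omega\notin2\pi{\rm i}\mathbb Z$.

Fix an integer $j$. Suppose that $M_T$ is invertible on the disc $|\omega-2\pi{\rm i}j|\leq1$
along a sequence $T\to\infty$. The inverses are uniformly bounded on the boundary circle. By the
maximum principle they are bounded at the center, so the limit is invertible there, which is
false. By Lemma~\ref{CHAR}, for all large $T$ there is thus an eigenvalue within distance $1/T$
of $z_0+2\pi{\rm i}j/T$. Taking $j=1,\dots,n$, we find $n$ distinct eigenvalues with positive
real part.
\end{proof}

\section{Equilibria of Large Index}

\subsection{Arbitrary forces}

We first apply Proposition~\ref{ECHO} in case (a).

\begin{proposition}
\label{DENSE}
For every $n$, the forces of the smooth pairs of index at least $n$ are dense in
$H\times L^p$.
\end{proposition}

\begin{proof}
{\it Step 1: the forces of smooth pairs are dense.} Let $f,g$ be smooth. For $\kappa>0$, the
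Galerkin method gives a stationary solution. It satisfies
$\|\theta\|_{L^p}\leq\|g\|_{L^p}/\gamma$, so $\|u\|_1$ is bounded independently of $\kappa$.
Letting $\kappa\to0$, we obtain a stationary solution $(u,\theta)$ of \eqref{ORI}. By elliptic
regularity, $u\in W^{2,p}\subset C^1$. The Friedrichs commutator lemma shows that the
mollifications of $\theta$ satisfy $u\cdot\nabla\theta_\eps\to g-\gamma\theta$ in $L^p$. We
take $\Theta=\theta_\eps$ with $\eps$ small, and then a smooth $U$ close to $u$ in $V^2$. The
forces \eqref{FORCES} are as close to $(f,g)$ as we wish.

\smallskip
{\it Step 2: insertion of a saddle.} Fix $\lambda>p\gamma$. Write
$U=(-\partial_y\psi,\partial_x\psi)$ with $\psi$ periodic. Choose the origin at a critical point
of $\psi$, and normalize $\psi(0)=0$. Let $\beta$ be smooth, with $\beta=0$ on $(-\infty,1]$ and
$\beta=1$ on $[2,\infty)$. We add to $\psi$ the function
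$$\varphi_\eps(\bx)=\beta\Big(\frac{\log|\bx|}{\log\eps}\Big)\big(\lambda xy-\psi(\bx)\big).$$
It is supported in $|\bx|\leq\eps$. As the second factor vanishes to second order at the origin,
$$|\nabla^3\varphi_\eps|\leq C+\frac{C}{|\bx||\log\eps|}\,
\boldsymbol 1_{\{\eps^2<|\bx|<\eps\}}.$$
Thus $\varphi_\eps\to0$ in $H^3$. After a small change of $U$ in $V^2$, we may therefore assume
that $U$ is as in (a).

\smallskip
{\it Step 3: the feedback is nontrivial.} Pick $z_0\in(0,\lambda/p-\gamma)$ which is not an
eigenvalue, and put $a=a(z_0)$ and $w=D_\Theta(z_0)^{-1}w_a$. The field $w$ does not depend on
$\chi$. If $w_2(\cdot,0)$ is not identically zero on $(-r_0,r_0)$, then $m(z_0)\neq0$ for some
$\chi$, and Proposition~\ref{ECHO} concludes the proof.

Let $\tilde w$ be the contribution to $w_a$ of the range $0<r<r_0$ in the definition of $\mu_a$.
The rest of $\mu_a$ is a finite measure, and $w-w_a\in V^{1+\sigma}$. Hence
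$w-\tilde w\in V^{1-\eps}$ for every $\eps>0$, and its trace on $\{y=0\}$ belongs to $L^q$ for
every $q<\infty$.

Near the origin, the vertical-vertical entry of the kernel of $A^{-1}P$ differs by a smooth
function from that of the planar Stokeslet,
$$\frac1{4\pi}\Big(\frac{y^2}{x^2+y^2}-\frac12\log(x^2+y^2)\Big).$$
Substituting $r=|x|t$, and then integrating by parts, we get
\begin{align*}
\lim_{x\to0}|x|^a\tilde w_2(x,0)
&=\frac1{4\pi}\int_0^\infty\Big(\frac{t^2}{1+t^2}-\frac12\log(1+t^2)\Big)t^{-1-a}\,\d t\\
&=\frac1{4\pi}\Big(1-\frac1a\Big)\int_0^\infty\frac{t^{1-a}}{1+t^2}\,\d t\neq0.
\end{align*}
So $w_2(\cdot,0)$ does not belong to $L^{1/a}(-r_0,r_0)$. In particular, it is not zero.
\end{proof}

\subsection{Stratifications of the Taylor-Green flow}

In this subsection $U$ is as in (b), and
$$\lambda=\tfrac32p\gamma,\qquad\tfrac1p<b<\min\big\{s,\tfrac4{3p}\big\},\qquad
z_1=b\lambda-\gamma\in(0,\gamma).$$
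Let $\SP$ be the completion of $C_c^\infty(0,1)$ in the norm
$\|\Theta\|_\SP=\|y\Theta'\|_{L^p(0,1)}$. We regard its elements as functions of $y$ on $\T^2$.
We have $AU=2U$, $B(U,U)=0$ and $P(\Theta\be)=0$. So the forces of $(U,\Theta)$ are
\begin{equation}
\label{TG}
f=(2\nu+\alpha)U,\qquad g_\Theta=\gamma\Theta(y)+\lambda\cos x\sin y\,\Theta'(y).
\end{equation}
Note that $f$ does not depend on $\Theta$. By the Hardy inequality, $\Theta\mapsto g_\Theta$
extends to a bounded operator from $\SP$ to $L^p$.

\begin{lemma}
\label{UNIF}
For $\Theta\in C_c^\infty(0,1)$ and $\re z\geq z_1$, the norm of $F_\Theta(z)$ on $V^\sigma$ is
at most $C\|\Theta\|_\SP$.
\end{lemma}

\begin{proof}
For smooth $v$ and $\phi$, with $\|v\|_\sigma\leq1$, put
$$q_t(y)=\int_\T v_2(x,y)\,\phi(X_t(x,y))\,\d x.$$
Then $|q_t|\leq C\|\phi\|_{L^\infty}$. By the divergence theorem and Lemma~\ref{FLOW},
$$|q_t(y)-q_t(0)|=\Big|\int_{\T\times(0,y)}v\cdot\nabla(\phi\circ X_t)\Big|
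\leq Cy\e^{\lambda t}\|\nabla\phi\|_{L^\infty}.$$
Using \eqref{INT} and $\int\Theta'=0$, we obtain, for $\|\phi\|_{C^s}\leq1$,
\begin{align*}
\Big|\int_{\T^2}G_z(v_2\Theta')\,\phi\Big|
&\leq C\int_0^1|\Theta'(y)|\int_0^\infty\e^{-b\lambda t}\min\{1,y\e^{\lambda t}\}^s\,\d t\,\d y\\
&\leq C\int_0^1y^b|\Theta'(y)|\,\d y\leq C\|\Theta\|_\SP.
\end{align*}
The last two steps use $b<s$ and $b>1/p$, respectively. We conclude by \eqref{DUAL}.
\end{proof}

\begin{lemma}
\label{SIGN}
We have $\ell_b(w_b)<0$.
\end{lemma}

\begin{proof}
Let $c_k$ be the Fourier coefficients of $c^b$, and put
$$\varrho_j=\int_0^\infty\big[1-\cos\big(2j\arctan(r/2)\big)\big]r^{-1-b}\,\d r.$$
Then $\varrho_0=0$, and $0<\varrho_j\leq C|j|^b$ for $j\neq0$. The vertical-vertical entry of
the symbol of $A^{-1}P$ is $k^2/(k^2+j^2)^2$. Therefore
$$-2\pi\,\ell_b(w_b)=\sum_{k,j\neq0}\frac{k^2c_k\varrho_j}{(k^2+j^2)^2}
=\int_0^\infty t\Big(\sum_kk^2\e^{-tk^2}c_k\Big)\Big(\sum_j\e^{-tj^2}\varrho_j\Big)\d t.$$
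The double series converges absolutely, being dominated by
$C\sum_{k\neq0}|k|^{b-1}|c_k|$, with $b<\frac12$.

The second bracket is positive. The first equals $-\partial_x^2\varphi(0,t)=-\pt\varphi(0,t)$,
where $\varphi$ solves the heat equation on $\T$ with datum $c^b$. This datum is even and
nonincreasing on $[0,\pi]$. The heat flow preserves these properties, so $\varphi(\cdot,t)$ has
its maximum at $x=0$, and the first bracket is nonnegative. It does not vanish identically,
since its integral in $t$ is $1-c_0>0$.
\end{proof}

\begin{proposition}
\label{STRAT}
There is $\nu_0=\nu_0(\alpha,\gamma,p)$ with the following property. For $\nu\geq\nu_0$ and
every $n$, the functions $\Theta\in C_c^\infty(0,1)$ for which $(U,\Theta)$ is hyperbolic, of
index at least $n$, are dense in the unit ball of $\SP$.
\end{proposition}

\begin{proof}
Throughout, $\Theta\in C_c^\infty(0,1)$ and $\|\Theta\|_\SP<1$.

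\smallskip
{\it Step 1: choice of $\nu_0$.} The velocity of an eigenvector satisfies
\begin{equation}
\label{EIG}
(z+\alpha+\nu A)v=-\B v-AF_\Theta(z)v.
\end{equation}
For $\re z\geq0$, the operator $(z+\alpha+\nu A)^{-1}A$ has norm at most $1/\nu$ on $V^\sigma$.
If $\re z\geq z_1$, Lemma~\ref{UNIF} then gives $\|v\|_\sigma\leq C\nu^{-1}\|v\|_\sigma$. So, for
$\nu$ large, there are no eigenvalues with $\re z\geq z_1$. Likewise, when $\Theta=0$ there are
none with $\re z\geq0$. Moreover, $D_\Theta(z_1)=I+O(1/\nu)$, so Lemma~\ref{SIGN} gives
$m(z_1)\neq0$ for $\nu$ large. All these conditions on $\nu$ are uniform in $\Theta$.

\smallskip
{\it Step 2: raising the index.} The function $m$ is holomorphic on a strip minus a discrete
set, and is not identically zero. Hence some $z_0$ meets the hypotheses of
Proposition~\ref{ECHO}. Since
$$\|\Theta_T-\Theta\|_\SP=\e^{(z_0+\gamma-\lambda/p)T}\|h\|_\SP\to0,$$
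we may assume that $(U,\Theta)$ has index at least $n$.

\smallskip
{\it Step 3: hyperbolicity.} For $t\in[0,1]$, let $L_t$ be the linearization at $(U,t\Theta)$.
It is the sum of $L_0$ and $t$ times a bounded operator. In particular, the index is at least
$n$ for $t$ near $1$. Let $\Sigma$ be the set of those $t$ for which $L_t$ has eigenvalues $z$
and $-z$, possibly equal, with $|\re z|<\gamma$. As $L_t$ is real, $\Sigma$ contains every
nonhyperbolic value of $t$. It thus suffices to show that $\Sigma$ is finite.

By Step 1, $0\notin\Sigma$, and every $z$ as above satisfies $|\re z|\leq z_1<\gamma$. For such
$z$, multiplication of \eqref{EIG} by $\bar v$ gives
$$\big|(z+\alpha)\|v\|^2+\nu\|v\|_1^2\big|\leq C\|v\|\|v\|_1,$$
with $C$ depending on $\Theta$ but not on $t$. The real part yields $\|v\|_1\leq C\|v\|$, and
then $|z|\leq C$. So these eigenvalues stay in a fixed compact subset of the strip
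$|\re z|<\gamma$.

Given $t_0$, enclose this set in a rectangle, contained in the strip, whose boundary avoids the
spectrum of $L_{t_0}$. For $t$ near $t_0$, let $\omega_i(t)$ be the eigenvalues of $L_t$ in the
rectangle, repeated according to multiplicity. Their symmetric polynomials are analytic in $t$
\cite[Chapter VII]{KAT}. Near $t_0$, the set $\Sigma$ is therefore the zero set of the analytic
function
$$\prod_{i,j}\big(\omega_i(t)+\omega_j(t)\big).$$
It follows that $\Sigma$ is closed, and that the set of its accumulation points is both open and
closed in $[0,1]$. This set does not contain $0$, so it is empty.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Suppose first that $\nu\geq\nu_0$,\ and take $f$ and $g_\Theta$ as in \eqref{TG}. By
Propositions~\ref{ROB} and~\ref{STRAT}, the condition $(f,g_\Theta)\in\OO_n$ defines an open
dense subset of the unit ball of $\SP$. By the Baire theorem, \eqref{INF} holds for a dense set
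of $\Theta$ in this ball. This proves (ii).

For arbitrary $\nu$, choose an integer $k$ with $k^2\nu\geq\nu_0$ and $k\nu>\lambda$. The map
$$(u,\theta)\mapsto k^{-1}(u,\theta)(k\,\cdot),$$
applied also to the forces, sends solutions with viscosity $k^2\nu$ and diffusivity $k^2\kappa$
to solutions with viscosity $\nu$ and diffusivity $\kappa$. It preserves bounded complete
trajectories, so it embeds the first attractor in the second. Hence (ii) holds with
$$f=(2k^2\nu+\alpha)U^{(k)},\qquad U^{(k)}=k^{-1}U(k\,\cdot).$$

It remains to check (i) for this $f$. If $g=0$, then $\theta=0$ on the attractor, by
\eqref{EST1}. Since $|U^{(k)}|\leq\lambda/k$, the difference $v=u-U^{(k)}$ satisfies
$$\frac12\ddt\|v\|^2+\Big(\nu-\frac\lambda k\Big)\|v\|_1^2\leq0.$$
Thus $v$ vanishes on every bounded complete trajectory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GEN}]
Fix $n$ and a nonempty member $O$ of a countable base of $H\times L^p$. Call $(\alpha,\gamma)$
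{\it good} if $O$ contains the forces of a hyperbolic smooth pair of index at least $n$.

For any $(\alpha,\gamma)$, Proposition~\ref{DENSE} provides a smooth pair $Z_\star$ of index at
least $n$, with forces $(f,g)\in O$. For the parameters $(\alpha+t,\gamma+t)$, the same pair has
forces $(f,g)+tZ_\star$ and linearization $L-t$. By Lemma~\ref{SPEC}, these parameters are good
for all small admissible $t\neq0$. So, on each line $\alpha-\gamma={\rm const}$, the parameters
which are not good form a discrete set.

Discard these sets for all $n$ and $O$; this removes countably many points of the line. For the
remaining parameters, Proposition~\ref{ROB} shows that every open set $\OO_n$ is dense. Hence
$\bigcap_n\OO_n$ is a dense $G_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FIN}]
Let $\beta=\gamma-\Lambda>0$. All the temperatures on $\AT$ have the same mean. Therefore, in
the notation of \eqref{DIF1}--\eqref{DIF2}, the square root of
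$$E=\|v\|^2+\frac2{\nu\beta}\|\nabla\xi\|^2$$
is a distance on $\AT$ equivalent to that of $H\times H^{-1}$. Combining those inequalities with
$\|v\|_{L^{2p/(p-2)}}\leq\eps\|v\|_1+C_\eps\|v\|$, we find
$$E'+\frac\beta2E+\frac\nu2\|v\|_1^2\leq C\|v\|^2.$$
For a sufficiently large $\tau$, this and the equation for $v$ give
$$E(\tau)\leq\frac1{16}E(0)+C\int_0^\tau\|v\|^2\,\d t,\qquad
\int_0^\tau\big(\|v\|_1^2+\|\pt v\|_{-1}^2\big)\,\d t\leq CE(0).$$

We conclude by a covering argument, as in the method of short trajectories \cite{MP}. Let
$K\subset\AT$ have diameter $d$, and let $\eps>0$. By the second estimate and the Aubin-Lions
lemma, $K$ splits into $N$ parts, on each of which $\|v\|_{L^2(0,\tau;H)}\leq\eps d$. Here $N$
depends on $\eps$, but not on $K$. For $\eps$ small, the first estimate shows that $S(\tau)K$ is
covered by $N$ sets of diameter at most $d/2$. Since $S(\tau)\AT=\AT$, iteration bounds the
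fractal dimension by $\log_2N$.

Finally, let $f\in L^p$. By \eqref{EST1}--\eqref{EST2}, $\|\theta\|_{L^p}+\|u\|_1\leq CR$ on
$\AT$. We use the Duhamel formula on $(-\infty,t)$, together with
$$\|\nabla\e^{-t(\nu A+\alpha)}P\|_{L^q\to L^r}\leq Ct^{-\frac12-\frac1q+\frac1r}\e^{-\nu t/2},
\qquad1<q<r\leq\infty.$$
As $u\cdot\nabla u$ is bounded by $CR^2$ in each $L^q$ with $q<2$, we obtain
$\|\nabla u\|_{L^p}\leq C(R+R^2)$. Consequently $\|u\cdot\nabla u\|_{L^p}\leq R\,\II(R)$. A second
application, with $q=p$ and $r=\infty$, gives the bound on $\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} A.V. Babin, M.I. Vishik, {\it Attractors of evolution equations},
North-Holland, Amsterdam, 1992.

\bibitem{BFL} A. Biswas, C. Foias, A. Larios, {\it On the attractor for the semi-dissipative
Boussinesq equations}, Ann. Inst. H. Poincar\'e C {\bf 34} (2017), 381--405.

\bibitem{CHA} D. Chae, {\it Global regularity for the 2D Boussinesq equations with partial
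viscosity terms}, Adv. Math. {\bf 203} (2006), 497--513.

\bibitem{CDGP} M.D. Chekroun, F. Di Plinio, N.E. Glatt-Holtz, V. Pata, {\it Asymptotics of the
Coleman-Gurtin model}, Discrete Contin. Dyn. Syst. Ser. S {\bf 4} (2011), 351--369.

\bibitem{DP} R. Danchin, M. Paicu, {\it Les th\'eor\`emes de Leray et de Fujita-Kato pour le
syst\`eme de Boussinesq partiellement visqueux}, Bull. Soc. Math. France {\bf 136} (2008),
261--309.

\bibitem{DL} R.J. DiPerna, P.-L. Lions, {\it Ordinary differential equations, transport theory
and Sobolev spaces}, Invent. Math. {\bf 98} (1989), 511--547.

\bibitem{DIP} F. Di Plinio, {\it The planar Coleman-Gurtin model with Beltrami conductivity},
arXiv:2603.05983.

\bibitem{EN} K.-J. Engel, R. Nagel, {\it One-parameter semigroups for linear evolution
equations}, Springer, New York, 2000.

\bibitem{FMT} C. Foias, O. Manley, R. Temam, {\it Attractors for the B\'enard problem: existence
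and physical bounds on their fractal dimension}, Nonlinear Anal. {\bf 11} (1987), 939--967.

\bibitem{FV} S. Friedlander, M.M. Vishik, {\it Instability criteria for the flow of an inviscid
incompressible fluid}, Phys. Rev. Lett. {\bf 66} (1991), 2204--2206.

\bibitem{GIL} A.E. Gill, {\it Some simple solutions for heat-induced tropical circulation},
Quart. J. Roy. Meteor. Soc. {\bf 106} (1980), 447--462.

\bibitem{HS} I.M. Held, M.J. Suarez, {\it A proposal for the intercomparison of the dynamical
cores of atmospheric general circulation models}, Bull. Amer. Meteor. Soc. {\bf 75} (1994),
1825--1830.

\bibitem{HL} T.Y. Hou, C. Li, {\it Global well-posedness of the viscous Boussinesq equations},
Discrete Contin. Dyn. Syst. {\bf 12} (2005), 1--12.

\bibitem{HW} W. Hurewicz, H. Wallman, {\it Dimension theory}, Princeton University Press,
Princeton, 1941.

\bibitem{KAT} T. Kato, {\it Perturbation theory for linear operators}, Springer, Berlin, 1976.

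\bibitem{LLT} A. Larios, E. Lunasin, E.S. Titi, {\it Global well-posedness for the 2D Boussinesq
system with anisotropic viscosity and without heat diffusion}, J. Differential Equations
{\bf 255} (2013), 2636--2654.

\bibitem{LWY} M. Lichtner, M. Wolfrum, S. Yanchuk, {\it The spectrum of delay differential
equations with large delay}, SIAM J. Math. Anal. {\bf 43} (2011), 788--802.

\bibitem{MP} J. M\'alek, D. Pra\v z\'ak, {\it Large time behavior via the method of
$\ell$-trajectories}, J. Differential Equations {\bf 181} (2002), 243--279.

\bibitem{MAR} M. Marion, {\it Finite-dimensional attractors associated with partly dissipative
reaction-diffusion systems}, SIAM J. Math. Anal. {\bf 20} (1989), 816--844.

\bibitem{NLH} Z. Neufeld, C. L\'opez, P.H. Haynes, {\it Smooth-filamental transition of active
tracer fields stirred by chaotic advection}, Phys. Rev. Lett. {\bf 82} (1999), 2606--2609.

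\bibitem{TEM} R. Temam, {\it Infinite-dimensional dynamical systems in mechanics and physics},
Springer, New York, 1997.

\bibitem{ZG} P. Zgliczy\'nski, M. Gidea, {\it Covering relations for multidimensional dynamical
systems}, J. Differential Equations {\bf 202} (2004), 32--58.

\end{thebibliography}

\end{document}
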